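# Varieties of uniserial representations: fibres and quotients by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field. The uniserial $\Lambda$-modules with a given sequence of composition factors are parametrized both by a classical module variety and by a subvariety of a Grassmannian. Bongartz and Huisgen-Zimmermann proved that these two varieties pose the same geometric quotient problem, and that the isomorphism classes in the second are closed, homogeneous, and isomorphic to affine spaces. We give a short proof of their full theorem, in arbitrary characteristic. Row reduction parametrizes each isomorphism class by a vector space, and Cramer's rule inverts the parametrization. The quotient problems are compared through two explicit local morphisms.

## Introduction

Fix a finite sequence $\mathbb S$ of simple modules over a finite dimensional algebra $\Lambda$. The uniserial modules with consecutive composition factors $\mathbb S$ form a subvariety $\operatorname{Mod-Uni}(\mathbb S)$ of the classical module variety. Presenting them as factor modules of their common projective cover $P$ leads to a much smaller variety $\mathcal G\text{-Uni}(\mathbb S)$, which was introduced in [3] and glues together the affine varieties of [6]. The main theorem of Bongartz and Huisgen-Zimmermann [4], restated as Theorem A below, makes precise how close the smaller variety comes to being a quotient of the larger. The aim of this note is to prove that theorem by elementary means.

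In [4], the structure of the isomorphism classes is derived from Rosenlicht's theorem on homogeneous spaces of unipotent groups, after a check that the orbit maps are separable. Their closedness comes from Kostant's theorem and a stable affine cover. The quotients are compared through a third variety, which is shown to map smoothly onto both parameter spaces by several bundle constructions; quotient lemmas from [2] then apply. Section 4 of [4] treats the isomorphism classes a second time, by iterated geometric quotients, and Le Bruyn [9] recovered part of the result from the Hesselink stratification. The later accounts [7, 8] deal with larger classes of modules, still on the basis of the theorems on unipotent groups and the transfer result of [4].

None of this machinery is used here. The main point is Lemma 2: if $N$ is a nilpotent algebra and $M$ a subspace of $N$, then all translates of $M$ under $1+N$ have a common complement $W$. For a suitable $M$, the space $W$ parametrizes a given isomorphism class bijectively. The parameter of a point is then the unique solution of a linear system, and so it depends regularly on the point. As for quotients, whether one exists depends only on the invariant open sets and the invariant regular functions. These can be moved from one variety to the other along locally defined morphisms, which need not be equivariant, flat or surjective.

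Several ingredients have precedents. The count of homomorphisms in Lemma 1 comes from [3, Proposition E]; see also Smalø and Valenta [11], who treat modules with simple top by way of the hom-order. We only arrange the count so that the result [1, Theorem 2.4] on degenerations of factor modules, invoked in [3], is not needed. That stabilizers are given by linear equations was used in [4] to obtain separability, and our dimension count is essentially that of [4, 7]. Choosing a complement by pivots is a device familiar from Schubert cells. Finally, the comparison by local morphisms is modelled on the local universal property of [10, Proposition 2.13]. The existence of such morphisms is noted in [4] as a by-product of the bundle constructions. Here they are written down directly and shown to suffice.

## 1. Notation and elementary tools

As in [4], $\Lambda$ is a basic finite dimensional algebra with radical $J$ over an algebraically closed field $K$; thus its simple modules are one-dimensional. Varieties are reduced, possibly reducible, and identified with their sets of $K$-points. Hom and End refer to left $\Lambda$-modules.

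Let $\mathbb S=(S(0),\dots,S(l))$ and $d=l+1$. Choose a primitive idempotent $e$ with $S(0)\cong\Lambda e/Je$, set $P=\Lambda e$, and let $\mu(\mathbb S)$ be the number of occurrences of $S(0)$ in $\mathbb S$. We write $T$ for the set of isomorphism classes of $d$-dimensional modules $U$ with $J^iU/J^{i+1}U\cong S(i)$ for $0\le i\le l$. Such a module is a factor module of $P$, has $JU$ as its only maximal submodule, and satisfies
$$\dim U/J^iU=i\quad(0\le i\le d),\qquad \dim\operatorname{Hom}(P,U)=\dim eU=\mu(\mathbb S).$$

The two parameter spaces are as follows.

- $X=\operatorname{Mod-Uni}(\mathbb S)$ consists of the algebra homomorphisms $x:\Lambda\to M_d(K)$ for which the resulting module $K^d_x$ has its class in $T$. The fibres of the surjection $R:X\to T$, $x\mapsto[K^d_x]$, are the conjugation orbits of $\operatorname{GL}_d$.

- $Y=\mathcal G\text{-Uni}(\mathbb S)$ consists of the submodules $C\subseteq P$ with $[P/C]\in T$. It lies in the Grassmannian of subspaces of codimension $d$ in $P$, and comes with the surjection $\phi=\phi_{\mathbb S}:Y\to T$, $C\mapsto[P/C]$.

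Both sets are locally closed, since membership in $T$ is decided by the ranks $\dim e'J^iU$, for primitive idempotents $e'$ and $i\geq 0$.

For a $d$-dimensional subspace $B\subseteq P$, let $Y_B=\{D\in Y\mid P=B\oplus D\}$. These open sets cover $Y$. For $D\in Y_B$, let $\pi_D:P\to B\subseteq P$ be the projection along $D$, so that
$$D=\operatorname{Ker}\pi_D=\operatorname{Im}(1-\pi_D).$$
The matrix entries of $\pi_D$ are the standard affine coordinates on the Grassmannian. Hence they are regular on $Y_B$, and a map into $Y_B$ is a morphism if it pulls them back to regular functions.

Next, let $N=\operatorname{Hom}(P,JP)$, the space of right multiplications by elements of $eJe$. It is a nilpotent ideal of $\operatorname{End}(P)=K\oplus N$. Thus $\operatorname{Aut}(P)=K^*\times G$, where
$$G=1+N$$
is the unipotent radical. Being closed subgroups of $\operatorname{GL}(P)$, both $\operatorname{Aut}(P)$ and $G$ act morphically on the Grassmannian, and they preserve $Y$ and the fibres of $\phi$. *The orbits of either group on $Y$ are exactly these fibres.* Indeed, an isomorphism $P/C\to P/D$ lifts to an endomorphism $a$ of $P$ with $aC\subseteq D$. Surjectivity forces $a\notin N$, so $a$ is a nonzero multiple of some $g\in G$, and $gC=D$ by dimension.

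A $G$-variety is *homogeneous* if it is equivariantly isomorphic to $G/H$ for a closed subgroup $H$. Here $G/H$ has its usual structure [5, Theorem 6.8]: the map $G\to G/H$ is a morphism, and every morphism on $G$ which is constant on the cosets $gH$ induces a morphism on $G/H$. A *geometric quotient* of a variety $Z$ by a group action is an open surjective morphism $\psi:Z\to Q$ whose fibres are the orbits and which, for each open $\Omega\subseteq Q$, identifies the regular functions on $\Omega$ with the invariant regular functions on $\psi^{-1}(\Omega)$.

Our tools are two facts about matrices whose entries are regular functions on a variety.

**(L1)** *The nullity of such a matrix is upper semicontinuous.* Indeed, a lower bound on the nullity is expressed by the vanishing of minors.

**(L2)** *If a linear system $A(z)w=b(z)$ has exactly one solution $w(z)$ at each point $z$, then $w(z)$ is regular in $z$.* Indeed, $A(z)$ has independent columns, so near any given point some maximal minor is nonzero. Apply Cramer's rule to the corresponding rows.

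## 2. Structure of the fibres and comparison of quotients

**Theorem A** (Bongartz and Huisgen-Zimmermann [4]).

(1) *A geometric quotient of $\operatorname{Mod-Uni}(\mathbb S)$ by $\operatorname{GL}_d$ exists if and only if a geometric quotient of $\mathcal G\text{-Uni}(\mathbb S)$ by $\operatorname{Aut}(P)$ exists, and the two are then isomorphic. The former quotient exists and coincides with $\mathcal G\text{-Uni}(\mathbb S)$ if and only if $\dim\operatorname{End}(U)=\mu(\mathbb S)$ for all $[U]\in T$.*

(2) *The fibres of $\phi_{\mathbb S}$ are the orbits of a morphic action of the unipotent group $G$. They are closed in $\mathcal G\text{-Uni}(\mathbb S)$, and their dimension is generically constant on each irreducible component.*

(3) *The fibre $G.C$ through any point $C$ is a homogeneous $G$-space. It is isomorphic to $\mathbb A^{m(C)}$, where*
$$m(C)=\mu(\mathbb S)-\dim\operatorname{End}(P/C).$$

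In (1), "coincides" may refer to the canonical identification or to an arbitrary isomorphism of varieties. The proof covers both readings. We begin with the fibres.

**Lemma 1.** *The fibres of $\phi$ are closed in $Y$.*

*Proof.* Let $L$ be a finite dimensional module. For $D\in Y_B$, the space $\operatorname{Hom}(P/D,L)$ is the kernel of the linear map $f\mapsto f(1-\pi_D)$ on $\operatorname{Hom}(P,L)$. If $D$ lies in the closure of the fibre over $[U]$ and $V=P/D$, then (L1) therefore gives
$$\dim\operatorname{Hom}(V,L)\ge\dim\operatorname{Hom}(U,L).$$

We show by induction that $V/J^iV\cong U/J^iU$ for $0\le i\le d$. This is trivial for $i=0$. Assume it for some $i<d$, and take $L=U/J^{i+1}U$. As $J^i$ annihilates $JL$, the induction hypothesis yields $\operatorname{Hom}(U,JL)\cong\operatorname{Hom}(V,JL)$. Since $U$ maps onto $L$, we obtain
$$\dim\operatorname{Hom}(V,L)\ge\dim\operatorname{Hom}(U,L)>\dim\operatorname{Hom}(U,JL)=\dim\operatorname{Hom}(V,JL).$$
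So some homomorphism $V\to L$ has image not contained in $JL$, and is thus surjective. It induces an isomorphism $V/J^{i+1}V\to L$, both modules having dimension $i+1$. For $i=d$ the claim reads $V\cong U$. $\square$

**Lemma 2.** *For every subspace $M\subseteq N$ there is a subspace $W\subseteq N$ such that $N=gM\oplus W$ for all $g\in G$.*

*Proof.* Choose a basis $b_1,\dots,b_s$ of $N$ in which each power of $N$ is spanned by a final segment. Then $Nb_j$ lies in the span of the $b_k$ with $k>j$. Define the *pivot* of a nonzero $n\in N$ to be the least $j$ for which $b_j$ occurs in $n$. For $g\in 1+N$, the elements $n$ and $gn$ have the same pivot.

By row reduction, exactly $\dim M$ indices are pivots of elements of $M$. Let $W$ be spanned by the $b_j$ with the remaining indices. Nonzero elements of $gM$ and of $W$ have different pivots, so $gM\cap W=0$. The dimensions add up to $s$. $\square$

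**Proposition B.** *Let $C\in Y$ and $M=\{n\in N\mid nC\subseteq C\}$, and choose $W$ as in Lemma 2. Then $\dim W=m(C)$, and*
$$\theta:W\longrightarrow G.C,\qquad w\longmapsto(1+w)C,$$
*is an isomorphism of varieties.*

*Proof.* Clearly $\theta$ is a morphism. The stabilizer of $C$ in $G$ is $1+M$. For $D=gC$ with $g\in G$, it follows that
$$(1+w)C=D\iff 1+w\in g+gM\iff w\equiv g-1 \pmod{gM}.$$
By Lemma 2, exactly one $w\in W$ satisfies this condition. Hence $\theta$ is bijective.

For $D\in G.C\cap Y_B$, the equality $(1+w)C=D$ is equivalent, by dimension, to the inclusion $(1+w)C\subseteq D$, that is, to
$$\pi_D(wc)=-\pi_D(c)\qquad\text{for all $c$ in a fixed basis of $C$.}$$
This is a linear system for $w\in W$ with coefficients regular in $D$, and we have just seen that it has exactly one solution. By (L2), $\theta^{-1}$ is a morphism.

Finally, put $U=P/C$. Composition with $P\to U$ maps $\operatorname{End}(P)=K\oplus N$ onto $\operatorname{Hom}(P,U)$, because $P$ is projective. The homomorphisms vanishing on $C$ form a copy of $\operatorname{End}(U)$ in $\operatorname{Hom}(P,U)$, and its preimage is $K\oplus M$. Comparing codimensions gives $\dim W=\dim N/M=\mu(\mathbb S)-\dim\operatorname{End}(U)$. $\square$

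We turn to quotients. Let $\chi:Z\to T$ be either $R:X\to T$ or $\phi:Y\to T$. Call a subset $\Omega\subseteq T$ *open* if $\chi^{-1}(\Omega)$ is open, and call a function $f:\Omega\to K$ on such a set *regular* if $f\chi$ is regular. This makes $T$ into a topological space with a sheaf of functions, which we denote by $T_Z$. The definition of a geometric quotient now reads as follows.

$(\dagger)$ *$Z$ has a geometric quotient if and only if $T_Z$ is a variety, and the quotient is then $\chi:Z\to T_Z$.*

Indeed, the points of a geometric quotient $Q$ correspond to the orbits, hence to the elements of $T$. Since $Z\to Q$ is continuous, open and surjective, $Q$ has the topology of $T_Z$, and by definition it has the same regular functions. Conversely, if $T_Z$ is a variety, then $\chi$ meets every requirement by construction, except possibly openness. But for open $O\subseteq Z$, the set $\chi^{-1}\chi(O)$ is the union of the translates of $O$, and so is open.

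**Proposition C.** *$T_X$ and $T_Y$ have the same open sets and the same regular functions.*

*Proof.* We first show that each point of either variety has an open neighbourhood admitting a morphism to the other variety which preserves isomorphism classes.

On $Y_B$, identify $B$ with $K^d$ and send $D$ to the point $x\in X$ given by
$$x(\lambda)b=\pi_D(\lambda b)\qquad(\lambda\in\Lambda,\ b\in B).$$
This is a morphism, and $\pi_D$ induces an isomorphism $P/D\cong K^d_x$.

In the other direction, let $x_0\in X$, and let $v\in K^d$ be the image of $e$ under an epimorphism $P\to K^d_{x_0}$. For every $x\in X$, the formula $\varepsilon_x(a)=x(a)v$ defines a homomorphism $\varepsilon_x:P\to K^d_x$, and $\varepsilon_{x_0}$ is onto. Let $B$ be a vector space complement of $\operatorname{Ker}\varepsilon_{x_0}$. On the open neighbourhood of $x_0$ where $\varepsilon_x|_B$ is invertible, send $x$ to $D=\operatorname{Ker}\varepsilon_x$. Then $P/D\cong K^d_x$ and $D\in Y_B$. This too is a morphism, because
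$$\pi_D=(\varepsilon_x|_B)^{-1}\varepsilon_x.$$

Now let $\Omega$ be open in $T_Y$ and $f$ regular on $\Omega$. For each of the local morphisms $\kappa:X'\to Y$ just constructed, we have $\phi\kappa=R|_{X'}$. So $R^{-1}(\Omega)\cap X'=\kappa^{-1}(\phi^{-1}(\Omega))$ is open, and $fR=(f\phi)\kappa$ is regular on it. As the sets $X'$ cover $X$, the set $\Omega$ is open and $f$ is regular for $T_X$. The converse follows in the same way from the morphisms $Y_B\to X$. $\square$

*Proof of Theorem A.* Part (3). Proposition B gives $G.C\cong\mathbb A^{m(C)}$. With $H=1+M$, the orbit map induces an equivariant bijective morphism $G/H\to G.C$. Its inverse is the morphism $D\mapsto(1+\theta^{-1}(D))H$. Hence $G.C$ is homogeneous.

Part (2). The fibres were identified with the orbits in Section 1, and they are closed by Lemma 1. For $C\in Y_B$, the space $M$ of Proposition B is the kernel of the linear map $n\mapsto\pi_C\,n\,(1-\pi_C)$ on $N$. By (L1), the fibre dimension $m(C)=\dim N-\dim M$ is lower semicontinuous on $Y$. On each irreducible component it therefore takes its maximal value on a dense open set.

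Part (1). The first assertion follows from $(\dagger)$ and Proposition C. If $m$ vanishes identically, the orbits in $Y$ are points by part (3). Then $\phi$ identifies $Y$ with $T_Y=T_X$, so $Y$ is the geometric quotient of $X$. Conversely, if $\phi$ identifies $Y$ with this quotient, its fibres are points, and $m=0$.

It remains to reach the same conclusion when the quotient is only assumed to be abstractly isomorphic to $Y$. In that case there is a surjective morphism $\psi:Y\to Y$ whose fibres are the $G$-orbits. The irreducible components $Y_1,\dots,Y_r$ of $Y$ are $G$-stable, since $G$ is connected. The $r$ irreducible closed sets $\overline{\psi(Y_i)}$ cover $Y$, so they are the components in some order. Summing the inequalities $\dim\overline{\psi(Y_i)}\le\dim Y_i$ shows that all of them are equalities. The general fibre of each $\psi|_{Y_i}$ is therefore finite, so $m$ vanishes on a dense subset of $Y$. By lower semicontinuity, it vanishes everywhere. $\square$

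## 3. Complements to Theorem A

### (I) An example

The following computation illustrates Proposition B and shows that an arbitrary complement of $M$ cannot take the place of $W$.

**Example.** Let $\Lambda$ be the free algebra $K\langle\alpha,\beta\rangle$ modulo the words of length $5$. Thus $P=\Lambda$, and $N$ is $J$ acting by right multiplication. Let $U=K[\alpha]/(\alpha^5)$, where $\beta$ sends $\alpha^i$ to $\alpha^{i+1}$ for even $i$ and to $0$ for odd $i$, and let $C$ be the annihilator of $1\in U$. The endomorphisms of $U$ are the multiplications by even polynomials, so $m(C)=5-3=2$ and $M=\{n\in J\mid n\cdot1\in K\alpha^2+K\alpha^4\}$.

The space $W=K\alpha+K\alpha^3$ has the property of Lemma 2. Indeed, for $0\ne w\in W$ and $z\in1+J$, the lowest term of $wz^{-1}\cdot1\in U$ has odd degree, whence $w\notin Mz$. The fibre through $C$ thus consists of the points $D=C(1+s\alpha+t\alpha^3)$ with $s,t\in K$. In the chart given by $B=\sum_{i\le4}K\alpha^i$, one finds
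$$\pi_D(\beta)=\alpha(1-s\alpha-t\alpha^3)^{-1}=\alpha+s\alpha^2+s^2\alpha^3+(s^3+t)\alpha^4.$$
So the fibre is a nonlinearly embedded plane, and $s,t$ are polynomials in the coordinates of $D$.

The space $K\alpha+K(\alpha^2+\alpha^3)$ is also a complement of $M$. However, its elements $\alpha$ and $\alpha+\alpha^2+\alpha^3$ yield the same point, because $C(1+\alpha^2)(1+\alpha)=C(1+\alpha)$. $\square$

### (II) Beyond uniserial modules

**1.** Lemma 2 and the proof that $\theta$ is an isomorphism use only that $N$ is a nilpotent algebra of operators on a finite dimensional vector space. They show that every orbit of $1+N$ on a Grassmannian of that space, regarded as a locally closed subvariety, is an affine space. For an arbitrary finitely generated projective module $P$ and $N=\operatorname{Hom}(P,JP)$, this recovers the corresponding assertion of [7, Proposition 2.9].

**2.** The proof of Proposition C also works for $P=\bigoplus_i\Lambda e_i$, with $\varepsilon_x((a_i)_i)=\sum_i x(a_i)v_i$. It then applies to any $\operatorname{Aut}(P)$-stable variety of submodules of codimension $d$ and the corresponding module variety, and gives the statement on geometric quotients in [4, Proposition C]. That proposition also compares singularities. This comparison is not part of Theorem A and is not addressed here.
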